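\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\let\Box\square
\newcommand{\Di}{\Diamond}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\C}{\bm{C}}
\newcommand{\D}{\bm{D}}
\newcommand{\E}{\bm{E}}
\newcommand{\F}{\bm{F}}
\newcommand{\G}{\bm{G}}
\newcommand{\two}{\bm{2}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Ser}{\mathsf{S}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\ISPU}{\mathbb{ISP}_{\!\textsc{u}}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\eq}{\thickapprox}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
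\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}{Problem}

\begin{document}

\title[Structural completeness beyond transitivity]{Structural completeness in positive modal algebras beyond transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraschini proved that exactly three non-trivial varieties of positive K4-algebras are structurally complete, and that all three are hereditarily so. We determine what happens for $n$-transitive positive modal algebras, for every $n\geq 1$. The number of non-trivial structurally complete varieties is three for $n=1$, four for $n=2$, and $2^{\aleph_0}$ for $n\geq 3$. Structural completeness coincides with its hereditary version precisely when $n\leq 2$, and it is undecidable when $n\geq 3$. We also describe the actively structurally complete varieties of arbitrary positive modal algebras in terms of the structurally complete ones, which solves a problem of Moraschini.
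\end{abstract}

\maketitle

\section{Introduction}

Positive modal logic is obtained from the modal logic $\mathbf{K}$ by discarding negation and implication. It was axiomatized by Dunn \cite{Du95}, and its relational semantics and duality theory were developed by Celani and Jansana \cite{CJ97,CJ99}. Its algebraic models are the \emph{positive modal algebras}. Varieties of these algebras correspond to axiomatic extensions of the associated Gentzen system, and admissible rules can be studied on the algebraic side \cite[Appendix]{Mo19}. This paper asks in which of these varieties admissibility and derivability agree.

Let $\K$ be a quasi-variety. A \emph{unifier} of a finite set of equations is a substitution that turns all of them into equations valid in $\K$. A quasi-equation is \emph{admissible} if each unifier of its premises unifies its conclusion, and \emph{active} if its premises have a unifier. The class $\K$ is called
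\begin{enumerate}[\normalfont 1.]
\item \emph{structurally complete} (SC) if it validates its admissible quasi-equations;
\item \emph{actively structurally complete} (ASC) if it validates those that are active;
\item \emph{hereditarily structurally complete} (HSC) if all its subquasi-varieties are SC.
\end{enumerate}
For the general theory see \cite{AC24,AU24,Be91,DS16}. We shall use the following facts from \cite{Be91,CD90}, in which $\F_{\K}(\omega)$ is the countably generated free algebra of $\K$.

\begin{Theorem}\label{T:general}
Let $\K$ be a variety.
\begin{enumerate}[\normalfont 1.]
\item $\K$ is SC if and only if $\K=\QQQ(\F_{\K}(\omega))$, if and only if every subdirectly irreducible member of $\K$ lies in $\ISPU(\F_{\K}(\omega))$.
\item If $\K=\QQQ(\A)$, then every non-trivial finitely subdirectly irreducible member of $\K$ lies in $\ISPU(\A)$.
\item $\K$ is HSC if and only if all its subvarieties are SC.
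\end{enumerate}
\end{Theorem}

In the full modal language, HSC varieties of K4-algebras were classified by Rybakov \cite{Ry95}. A correction is due to Carr \cite{Ca22}, and the weakly transitive case was studied by Lemal \cite{Le23}. In the positive language the closest work is Moraschini's \cite{Mo19}. He showed that a non-trivial variety of positive K4-algebras is SC if and only if it is HSC, if and only if it is one of three varieties $\VVV(\B_2)$, $\VVV(\C_2)$ and $\VVV(\D_4)$ \cite[Theorem 9.7]{Mo19}. He asked whether a variety of positive K4-algebras can be ASC without being SC \cite[Problem 1]{Mo19}. Without transitivity he obtained a necessary condition for SC \cite[Theorem 9.2]{Mo19}, and we know of no later progress.

We measure the distance from transitivity in the usual way. For $n\geq 1$, call a positive modal algebra \emph{$n$-transitive} if it satisfies
\[
x\land\Box x\land\dots\land\Box^n x\leq \Box^{n+1}x
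\quad\text{and}\quad
\Di^{n+1}x\leq x\lor\Di x\lor\dots\lor\Di^n x .
\]
These conditions become weaker as $n$ grows, and positive K4-algebras are $1$-transitive. Our main result (Theorem \ref{T:main}) covers every $n$:
\begin{itemize}
\item For $n=1$ the non-trivial SC varieties are still the three above.
\item For $n=2$ there is exactly one more. It is generated by a five-element chain, and it is HSC.
\item For $n\geq 3$ there are $2^{\aleph_0}$ HSC varieties, and there is a finitely generated variety that is SC but not HSC. Moreover, no algorithm recognizes the finite sets of equations that axiomatize an SC variety.
\end{itemize}
Thus both the finiteness of Moraschini's list and the equivalence between SC and HSC extend exactly as far as $n=2$. Beyond that point no effective classification exists.

With no transitivity assumption, we prove that the ASC varieties are the SC ones together with their joins with $\VVV(\B_2)$ (Theorem \ref{T:ASC}). In particular, the answer to Moraschini's question is affirmative, and there are exactly two examples (Corollary \ref{C:ASC}).

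The classification for $n=2$ comes from comparing arbitrary terms with their values in the five-element chain. It does not use the description of the subvariety lattice given in \cite{Mo19}. The results for $n\geq 3$ come from a simulation of distributive lattices with finitely many operators inside $3$-transitive algebras, which preserves and reflects SC and HSC (Theorem \ref{T:sim}). The idea of coding several operators by one goes back to Thomason \cite{Th74} and Kracht and Wolter \cite{KW99}. Their constructions use negation, so a different one is needed here.

\section{Preliminaries}

Our notation for universal algebra follows \cite{BS}. We abbreviate (finitely) subdirectly irreducible as (F)SI. All algebras below have a bounded distributive lattice reduct and monotone operations. In particular, J\'onsson's lemma applies to them. Prime filters are proper and non-empty. We write $A^\circ\coloneqq A\smallsetminus\{0,1\}$, and we often identify a term with its class in a free algebra.

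A \emph{positive modal algebra} is a bounded distributive lattice with unary operations $\Box$ and $\Di$ such that $\Box$ preserves $\land$ and $1$, $\Di$ preserves $\lor$ and $0$, and
\begin{equation}\label{E:Dunn}
\Box x\land\Di y\leq\Di(x\land y),\qquad \Box(x\lor y)\leq\Box x\lor\Di y .
\end{equation}
Reversing the order and interchanging $\Box$ and $\Di$ preserves these axioms, as well as $n$-transitivity and SC. The word \emph{dually} refers to this symmetry.

If $u\leq\Box u$, then
\[
\theta_u\coloneqq\{\langle x,y\rangle : x\land u=y\land u\}
\]
is a congruence. Indeed, $x\land u=y\land u$ gives $\Box x\land u\leq\Box(x\land u)\leq\Box y$ and $\Di x\land u\leq\Di(x\land u)\leq\Di y$. Dually, if $\Di u\leq u$, then $\theta^u\coloneqq\{\langle x,y\rangle : x\lor u=y\lor u\}$ is a congruence.

By (\ref{E:Dunn}), the elements $\Box0$ and $\Di1$ are complements of each other. An algebra, or a variety, is \emph{serial} if it satisfies $\Box0\eq0$. Serial algebras satisfy $\Di 1\eq 1$ and $\Box x\leq\Di x$.

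Four finite chains play a special role. The first three are named as in \cite{Mo19}.
\begin{itemize}
\item $\B_2$ is the chain $0<1$ with $\Box0=1$ and $\Di1=0$.
\item $\C_2$ is the serial chain $0<1$.
\item $\D_4$ is the serial chain $0<a<b<1$ with $\Box a=\Box b=a$ and $\Di a=\Di b=b$.
\item $\E_5$ is the serial chain $0<a<b<c<1$ with
\[
\Box a=\Box b=a,\quad \Box c=b,\qquad \Di a=b,\quad\Di b=\Di c=c .
\]
\end{itemize}
We take the following from \cite[Sections 6 and 9]{Mo19}. The variety $\VVV(\B_2)$ is axiomatized by $\Box0\eq1$, and $\VVV(\C_2)$ by $\Box x\eq x\eq\Di x$. The algebra $\D_4$ is SI. The varieties $\VVV(\B_2)$, $\VVV(\C_2)$ and $\VVV(\D_4)$ consist of positive K4-algebras and are HSC.

\begin{Lemma}\label{L:E5}
The algebra $\E_5$ is SI and $2$-transitive, but not $1$-transitive. The variety $\VVV(\E_5)$ is HSC.
\end{Lemma}

\begin{proof}
The claims on transitivity follow by inspection; note that $\Di^2a\nleq a\lor\Di a$. The only proper subalgebra of $\E_5$ is $\C_2$. Every congruence other than the identity collapses $\{a,b,c\}$, so $\E_5$ is SI and its proper quotients lie in $\VVV(\C_2)$. By J\'onsson's lemma, the SI members of $\VVV(\E_5)$ are $\C_2$ and $\E_5$. The terms $0,\Box^2x,\Di\Box^2x,\Di^2x,1$ form a copy of $\E_5$ in the free algebra. Hence $\VVV(\E_5)$ is SC, and its only non-trivial proper subvariety is $\VVV(\C_2)$.
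\end{proof}

\section{Roots and proper terms}

A congruence is \emph{compatible} with a prime filter $P$ if $P$ is a union of its blocks. The largest such congruence is the Leibniz congruence of $P$ \cite{BP89}. We call $P$ a \emph{root} if only the identity is compatible with it. Roots give us an algebraic substitute for point-generated dual spaces, for which see \cite{Ce06}.

\begin{Lemma}\label{L:root}
Every SI algebra has a root, and every algebra with a root is FSI. If an inequality $s\leq t$ fails in a variety $\K$, then there are $\A\in\K$, a root $P$ of $\A$, and an assignment under which $s\in P$ and $t\notin P$.
\end{Lemma}

\begin{proof}
A prime filter that separates a pair in the monolith is a root.

Next, let $P$ be a root and let $\theta,\phi$ be congruences other than the identity. Choose $\langle x,x'\rangle\in\theta$ and $\langle y,y'\rangle\in\phi$ with $x,y\in P$ and $x',y'\notin P$. Then $\theta\cap\phi$ identifies $x\land y\in P$ with $x\land y\land(x'\lor y')\notin P$.

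For the last claim, take a prime filter that contains the value of $s$ but not that of $t$, and factor out its Leibniz congruence.
\end{proof}

Let $\K$ be a non-trivial serial variety and $\F=\F_{\K}(\omega)$. A term is \emph{proper} if it belongs to $F^\circ$. The next lemma rests on evaluating terms at $0$ and $1$, a device used in the proof of \cite[Theorem 9.2]{Mo19}.

\begin{Lemma}\label{L:proper}
A term $t$ is proper if and only if $t(0,\dots,0)=0$ and $t(1,\dots,1)=1$. Consequently $F^\circ$ is closed under proper terms, and in particular under $\land,\lor,\Box,\Di$. If $\K$ is SC, the same holds for $A^\circ$ whenever $\A\in\K$ is FSI.
\end{Lemma}

\begin{proof}
Closed terms are equal to $0$ or $1$, and $t(0,\dots,0)\leq t\leq t(1,\dots,1)$. This gives the first two claims. The closure property is expressed by universal sentences, so the last claim follows from Theorem \ref{T:general}.
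\end{proof}

In particular, identifying all the variables of a proper term yields a proper unary term.

\section{Active structural completeness}

The following theorem reduces both ASC and SC to the study of SC in serial varieties. The trivial variety counts as serial and SC.

\begin{Theorem}\label{T:ASC}
A variety $\K$ of positive modal algebras is ASC if and only if $\K=\Ser$ or $\K=\Ser\lor\VVV(\B_2)$ for some serial SC variety $\Ser$. The variety $\Ser\lor\VVV(\B_2)$ is SC only if $\Ser$ is trivial.
\end{Theorem}

\begin{proof}
Put $\delta\coloneqq\Box0$. Since $\delta\leq\Box\delta$, the relation $\theta_\delta$ is a congruence of every positive modal algebra, and the quotient lies in $\VVV(\B_2)$.

Suppose that $\K$ is ASC. We first show that $\K\vDash\Di\delta\eq0$. Assume not. Then $\K$ is not serial, so $\B_2\in\K$. Consider the quasi-equation
\begin{equation}\label{E:deadend}
\Di\delta\leq\Di(x\land\delta)\ \to\ \delta\leq x .
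\end{equation}
It is active, by taking $x=1$, and it fails in $\B_2$ at $x=0$. Let $t$ unify its premise. Then so does $t_0\coloneqq t(0,\dots,0)$. Modulo $\theta_\delta$ every closed term equals $0$ or $1$, so $t_0\land\delta$ is $0$ or $\delta$. The first option would give $\Di\delta=0$. Hence $\delta\leq t_0\leq t$. Thus (\ref{E:deadend}) is admissible, contradicting ASC.

It follows that $\theta^\delta$ is also a congruence of each $\A\in\K$. The algebra $\A/\theta^\delta$ is serial, and $\theta_\delta\cap\theta^\delta$ is the identity. Therefore $\K$ is $\Ser$ or $\Ser\lor\VVV(\B_2)$, where $\Ser$ is the class of its serial members.

We check that $\Ser$ is SC, and we may assume that it is non-trivial. Let $\Phi$ be admissible in $\Ser$, with premises $s_i\eq t_i$ and conclusion $s\eq t$. Take new variables $z,z'$, and let $\Phi'$ have premises
\[
z\lor z'\eq1,\qquad z\land z'\eq0,\qquad z\land\delta\eq0,\qquad s_i\land z\eq t_i\land z
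\]
and conclusion $s\land z\eq t\land z$. It is active, by taking $z=0$ and $z'=1$.

Let $\sigma$ unify the premises of $\Phi'$ in $\K$. By Lemma \ref{L:proper}, either $\Ser\vDash\sigma z\eq0$ or $\Ser\vDash\sigma z\eq1$. In both cases $\sigma$ unifies the conclusion in $\Ser$. If $\B_2\in\K$, then $\B_2\vDash\sigma z\eq0$, so $\sigma$ unifies the conclusion in $\B_2$ too. Thus $\Phi'$ is admissible in $\K$, and hence valid. Setting $z=1$ and $z'=0$ gives $\Ser\vDash\Phi$.

Conversely, let $\Ser$ be serial and SC, and let $\K=\Ser\lor\VVV(\B_2)$. Let $\Phi$ be active and admissible in $\K$, and let $\sigma_0$ unify its premises in $\K$. Given unifiers $\sigma$ and $\tau$ of these premises in $\Ser$ and in $\VVV(\B_2)$ respectively, the substitution
\[
x\longmapsto(\sigma x\land\Di1)\lor(\tau x\land\Box0)
\]
agrees with $\sigma$ in $\Ser$ and with $\tau$ in $\VVV(\B_2)$. So it unifies the premises, and hence the conclusion, in $\K$. Either of $\sigma,\tau$ may be taken to be $\sigma_0$. Therefore $\Phi$ is admissible in both $\Ser$ and $\VVV(\B_2)$, and so valid in both. Every SI member of $\K$ lies in one of these varieties, so $\K\vDash\Phi$.

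Finally, suppose that $\Ser$ is non-trivial. Then $\Box0\eq1\to0\eq1$ is vacuously admissible in $\K$, but it fails in $\B_2$.
\end{proof}

\section{2-transitive varieties}

Throughout this section, $\K$ is a non-trivial, serial, $2$-transitive SC variety, and $\F=\F_{\K}(\omega)$. Our aim is to show that $\K$ is generated by $\C_2$, $\D_4$ or $\E_5$. Put
\[
\alpha(x)\coloneqq x\land\Box x\land\Box^2x,\qquad\gamma(x)\coloneqq x\lor\Di x\lor\Di^2x .
\]
We omit the argument when it is clear from the context.

\begin{Lemma}\label{L:alphagamma}
If $P$ is a root of $\A\in\K$ and $y\in A$, then
\[
\alpha(y)\in P\Longleftrightarrow y=1,\qquad \gamma(y)\in P\Longleftrightarrow y\neq0 .
\]
In every member of $\K$, the maps $\alpha$ and $\gamma$ are bounded lattice endomorphisms. Moreover, $\K$ satisfies $\alpha(t(x))\eq\alpha(x)$ and $\gamma(t(x))\eq\gamma(x)$ for every proper unary term $t$, as well as
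\[
\Box\alpha\eq\alpha\eq\Box^2\gamma,\qquad\Di\gamma\eq\gamma\eq\Di^2\alpha .
\]
\end{Lemma}

\begin{proof}
By $2$-transitivity, $\alpha(y)\leq\Box\alpha(y)$. If $\alpha(y)\in P$, then the congruence $\theta_{\alpha(y)}$ is compatible with $P$. So it is the identity, and $y=1$. The claim about $\gamma(y)$ is dual. Lemmas \ref{L:root} and \ref{L:proper} now give the statements on endomorphisms and proper terms.

Since $\alpha\leq\Box\alpha\leq\Di\alpha$, we get $\gamma=\gamma(\alpha)=\Di^2\alpha$. Dually $\alpha=\Box^2\gamma$. From $\alpha\leq\Box\alpha\leq\Box\gamma$ we obtain $\Box\alpha\leq\Box^2\gamma=\alpha$. So $\Box\alpha=\alpha$, and dually $\Di\gamma=\gamma$.
\end{proof}

In particular, if $x\in A^\circ$ for some $\A\in\K$, then $\alpha(x)\neq0$ and $\gamma(x)\neq1$. The interval $[\alpha(x),\gamma(x)]$ is closed under $\land,\lor,\Box,\Di$, and $\alpha$ and $\gamma$ are constant on it.

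\begin{Lemma}\label{L:cases}
Either $\K=\VVV(\C_2)$, or $\K=\VVV(\D_4)$, or else $\E_5\in\K$ and $\K\vDash\Di\alpha\eq\Box\gamma$.
\end{Lemma}

\begin{proof}
We begin with an observation.

\smallskip
$(*)$ Let $\B\in\K$, with $B^\circ$ non-empty and closed under $\land,\lor,\Box,\Di$. Let $P$ be a prime filter such that $\Box y\notin P$ and $\Di y\in P$ for all $y\in B^\circ$. Then $\{0\}$, $B^\circ\smallsetminus P$, $B^\circ\cap P$, $\{1\}$ are the blocks of a congruence with quotient $\D_4$.
\smallskip

Suppose that $\D_4\in\K$. Then $\D_4$ embeds into an ultrapower of $\F$. So there is a proper term $t$ such that $\Box t=t=\Box\Di t$ and $\Di^2t=\Di t$, and we may take it to be unary. Then $\alpha=\alpha(t)=t$ and $\gamma=\gamma(t)=\Di t$. Hence $\Di\alpha=\gamma$ and $\Box\gamma=\alpha$, which forces $\Di x=\gamma(x)$ and $\Box x=\alpha(x)$. By Lemma \ref{L:alphagamma} and $(*)$, every member of $\K$ with a root is $\C_2$ or $\D_4$. Thus $\K=\VVV(\D_4)$.

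Now suppose that $\D_4\notin\K$ and $\K\neq\VVV(\C_2)$. Then $\K\vDash\Di\alpha\leq\Box\gamma$. Indeed, if some prime filter contained $\Di\alpha(x)$ but not $\Box\gamma(x)$, then $(*)$ would apply to the subalgebra $\{0,1\}\cup[\alpha(x),\gamma(x)]$.

Choose an SI algebra $\A\in\K$ and an element $x\in A^\circ$. A root of $\A$ separates $\alpha$ from $\gamma$. Since $\Di^2\alpha=\gamma$ and $\Box^2\gamma=\alpha$, we have
\[
0<\alpha<\Di\alpha\leq\Box\gamma<\gamma<1 .
\]
Both $\Di\alpha$ and $\Box\gamma$ are sent to $\alpha$ by $\Box$, and to $\gamma$ by $\Di$. So this chain is a subalgebra, and identifying $\Di\alpha$ with $\Box\gamma$ yields $\E_5$. Thus $\E_5\in\K$.

As before, $\E_5$ embeds into an ultrapower of $\F$. So there is a proper unary term $t$ with
\[
\Box^2t=\Box t\leq t\leq\Di t=\Di^2t\quad\text{and}\quad\Di\Box t=t=\Box\Di t .
\]
Then $\alpha=\Box t$ and $\gamma=\Di t$, whence $\Di\alpha=t=\Box\gamma$.
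\end{proof}

From now until Theorem \ref{T:two}, we assume that the third alternative holds. This assumption is self-dual. Put $\beta\coloneqq\Di\alpha=\Box\gamma$. The first expression shows that $\beta$ preserves joins, and the second that it preserves meets. Also $\beta(t(x))=\beta(x)$ for every proper unary term $t$. The modal operations act on $\alpha\leq\beta\leq\gamma$ as they do on $a<b<c$ in $\E_5$. Therefore
\[
\alpha(x)\leq\Box x\leq\beta(x)\leq\Di x\leq\gamma(x).
\]

Fix variables $x_1,\dots,x_m$. Given a prime filter $P$ of $\F$ and $\eta\in\{\alpha,\beta,\gamma\}$, let $P_\eta\in\{0,1\}^m$ have $i$-th entry $1$ exactly when $\eta(x_i)\in P$. Then $P_\alpha\leq P_\beta\leq P_\gamma$. Since $\eta$ is a lattice endomorphism that absorbs $\Box$ and $\Di$, every term $t(x_1,\dots,x_m)$ satisfies
\begin{equation}\label{E:ends}
\eta(t)\in P\Longleftrightarrow t^{\C_2}(P_\eta)=1 .
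\end{equation}
For $u\leq v$ in $\{0,1\}^m$, let $t[u,v]$ be the unary term obtained from $t$ as follows: replace $x_i$ by $1$ if $u_i=1$, by $0$ if $v_i=0$, and by $x$ otherwise. Its values at $0$ and $1$ are $t(u)$ and $t(v)$.

\begin{Lemma}\label{L:compare}
The following hold, where the unary terms are evaluated in $\E_5$.
\begin{enumerate}[\normalfont 1.]
\item If $t\in P$, then $t[P_\alpha,P_\gamma](c)\geq b$ and $t[P_\beta,P_\gamma](c)\geq c$.
\item If $t\notin P$, then $t[P_\alpha,P_\gamma](a)\leq b$ and $t[P_\alpha,P_\beta](a)\leq a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By duality it suffices to prove 1. Let $u\in\{P_\alpha,P_\beta\}$ and $v=P_\gamma$. Put $y=\bigvee\{x_i:u_i=0\}$ and $z=\bigvee\{x_i:v_i=0\}$. Define a monotone map $g\colon E_5\to F$ by
\begin{gather*}
g(0)=\gamma(z),\qquad g(1)=1,\\
g(a)=\gamma(z)\lor\alpha(y),\qquad g(b)=\gamma(z)\lor\beta(y),\qquad g(c)=\gamma(z)\lor\gamma(y).
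\end{gather*}
As $\E_5$ is a chain, $g$ preserves $\land$ and $\lor$. Using $\Di\gamma(z)=\gamma(z)$ and (\ref{E:Dunn}), we get $\Box g(e)\leq g(\Box e)$ and $\Di g(e)\leq g(\Di e)$ for all $e\in E_5$. Moreover, $x_i\leq g(x_i[u,v](c))$ for each $i$. By induction on $t$,
\[
t\leq g(t[u,v](c)).
\]
Now $\gamma(z)\notin P$. If $u=P_\alpha$, then $\alpha(y)\notin P$, so $g(a)\notin P$. If $u=P_\beta$, then $\beta(y)\notin P$, so $g(b)\notin P$. The conclusion follows.
\end{proof}

The comparison yields a supply of valid quasi-equations.

\begin{Lemma}\label{L:rules}
Let $\Gamma(x)$ be a finite set of equations in one variable.
\begin{enumerate}[\normalfont (R1)]
\item If $a$ does not satisfy $\Gamma$ in $\E_5$, then $\K\vDash\Gamma\to\beta(x)\leq x$.
\item If neither $b$ nor $c$ satisfies $\Gamma$ in $\E_5$, then $\K\vDash\Gamma\to x\eq\alpha(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It is enough to prove admissibility. Let $t$ unify $\Gamma$ in $\K$. Since $\E_5\in\K$, every value of $t$ in $\E_5$ satisfies $\Gamma$.

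(R1) Suppose that a prime filter $P$ contains $\beta(t)$ but not $t$, and let $s=t[P_\alpha,P_\beta]$. By (\ref{E:ends}) we have $s(1)=1$, so $s(a)\neq0$ by Lemma \ref{L:proper}. Lemma \ref{L:compare} gives $s(a)=a$. Thus $a$ is a value of $t$, a contradiction.

(R2) Suppose that $P$ contains $t$ but not $\alpha(t)$, and let $s=t[P_\alpha,P_\gamma]$. Then $s(0)=0$, so $s(c)\neq1$. Lemma \ref{L:compare} gives $s(c)\in\{b,c\}$, again a contradiction.
\end{proof}

\begin{Lemma}\label{L:inverse}
Let $\A\in\K$ and $x\in A$. If $x\leq\beta(x)$, then $\Box\Di x=x$. Dually, if $x\geq\beta(x)$, then $\Di\Box x=x$.
\end{Lemma}

\begin{proof}
Let $x\leq\beta(x)$; we may assume that $x\in A^\circ$. The monotone map $h\coloneqq\Box\Di$ sends $[\alpha,\beta]$ into itself and fixes both endpoints. Define
\[
p_0=q_0=x,\qquad p_{n+1}=p_n\land h(p_n),\qquad q_{n+1}=q_n\lor h(q_n).
\]

\smallskip
\emph{Claim 1: $x\leq h(q_n)$ for some $n$.}
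Otherwise there is a prime filter $Q$ containing $x$ and none of the $h(q_n)$. Then $\alpha\notin Q$ and $\beta\in Q$. Put
\[
J_1=\bigcup_n[\alpha,q_n],\qquad J_2=\bigcup_n[\beta,\Di q_n].
\]
We have $\Box J_1=\{\alpha\}$, $\Di J_1\subseteq J_2$, $\Box J_2\subseteq J_1\smallsetminus Q$ and $\Di J_2=\{\gamma\}$. As $\Box\gamma=\beta\in Q$, it follows that $\gamma\notin J_2$. Hence also $\beta\notin J_1$. Therefore
\[
\{0\},\quad J_1\smallsetminus Q,\quad J_1\cap Q,\quad J_2,\quad\{\gamma\},\quad\{1\}
\]
are the blocks of a congruence of a subalgebra of $\A$. In the quotient we have $\Di x=\beta(x)$ and $x\neq\alpha(x)$. This contradicts (R2).

\smallskip
\emph{Claim 2: $h(p_n)\leq x$ for some $n$.}
Otherwise there is a prime filter $Q$ containing all the $h(p_n)$ but not $x$. Again $\alpha\notin Q$ and $\beta\in Q$. This time put
\[
J_1=\bigcup_n[p_n,\beta],\qquad J_2=\bigcup_n[\Di p_n,\gamma].
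\]
We have $\Box J_1=\{\alpha\}$, $\Di J_1\subseteq J_2$, $\Box J_2\subseteq J_1\cap Q$ and $\Di J_2=\{\gamma\}$. Hence $\beta\notin J_2$ and $\alpha\notin J_1$. Therefore
\[
\{0\},\quad\{\alpha\},\quad J_1\smallsetminus Q,\quad J_1\cap Q,\quad J_2,\quad\{1\}
\]
are the blocks of a congruence of a subalgebra. In the quotient we have $\Di x=\gamma(x)$ and $\beta(x)\nleq x$. This contradicts (R1).

\smallskip
Suppose now that $h(x)\neq x$. Passing to a quotient of a subalgebra, we may assume that $\A$ is SI and generated by $x$. Note that $\alpha<x<\beta$.

Let $q=q_n$ be as in Claim 1. Induction on $j\leq n$ gives $q_j\leq h(q)$, so $q\leq h(q)$. Claim 2, applied to $q$ in place of $x$, then gives $h(q)\leq q$. So $h(q)=q$. In the same way, Claim 2 provides some $p=p_{n'}$ with $h(p)\leq p$, and Claim 1 applied to $p$ gives $h(p)=p$.

Regard $p$ and $q$ as unary terms in $x$. In $\E_5$ we have $p(b)=p(c)=b$ and $q(a)=a$. By (R2), $p=\alpha$ would imply $x=\alpha$. By (R1), $q=\beta$ would imply $x=\beta$. Since $\Box\Di p=p$ and $\Box\Di q=q$, we conclude that
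\[
0<\alpha<p\leq x\leq q<\beta<\Di p\leq\Di q<\gamma<1 .
\]
The set $\{0,\alpha,\beta,\gamma,1\}\cup[p,q]\cup[\Di p,\Di q]$ is a subuniverse containing $x$, so it is all of $A$. Hence $\A$ has a congruence whose only non-singleton blocks are $\{\alpha,p\}$ and $\{\beta,\Di p\}$. It has another whose only non-singleton blocks are $\{q,\beta\}$ and $\{\Di q,\gamma\}$. Their intersection is the identity, which is impossible because $\A$ is SI.
\end{proof}

\begin{Lemma}\label{L:middle}
If $P$ is a prime filter of some $\A\in\K$, then $\beta^{-1}[P]$ equals $\alpha^{-1}[P]$ or $\gamma^{-1}[P]$.
\end{Lemma}

\begin{proof}
Otherwise there are $y,z\in A$ with $\beta(z),\gamma(y)\in P$ and $\alpha(z),\beta(y)\notin P$. Replacing $y$ by $y\land z$, we may assume that $y\leq z$. Put
\[
u=\beta(z)\land\gamma(y),\qquad v=(\alpha(z)\land\gamma(y))\lor\beta(y).
\]
Then $\beta(u)=\beta(v)=\beta(y)$, and this element lies below both $u$ and $v$. By Lemma \ref{L:inverse},
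\[
u=\Di\Box u=\Di(\alpha(z)\land\beta(y))=\Di\Box(\alpha(z)\land\gamma(y))\leq\Di\Box v=v .
\]
But $u\in P$ and $v\notin P$.
\end{proof}

\begin{Lemma}\label{L:rule3}
If $b$ does not satisfy a finite set of equations $\Gamma(x)$ in $\E_5$, then $\K\vDash\Gamma\to\Box\Di x\leq x$.
\end{Lemma}

\begin{proof}
Let $t$ unify $\Gamma$, so that $b$ is not a value of $t$ in $\E_5$. Suppose that a prime filter $P$ of $\F$ contains $\Box\Di t$ but not $t$. Then $\beta(t)\in P$ and $\alpha(t)\notin P$. By Lemma \ref{L:middle}, $P_\beta=P_\gamma$. By (\ref{E:ends}), the term $s=t[P_\alpha,P_\gamma]$ is proper.

Lemma \ref{L:compare}, applied to $t$, gives $s(a)=a$. Applied to $\Box\Di t$, it gives $\Box\Di s(c)\geq b$. So $s(c)\geq b$, and hence $s(c)=c$.

The diagonal of $\E_5$, together with $\langle a,b\rangle$ and $\langle b,c\rangle$, is a subalgebra of $\E_5^2$. It therefore contains $\langle s(a),s(b)\rangle$ and $\langle s(b),s(c)\rangle$. This forces $s(b)=b$, a contradiction.
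\end{proof}

\begin{Lemma}\label{L:adjoint}
The variety $\K$ satisfies $\Box\Di x\eq x\land\beta(x)$ and $\Di\Box x\eq x\lor\beta(x)$.
\end{Lemma}

\begin{proof}
We know that $x\land\beta=\Box\Di(x\land\beta)\leq\Box\Di x\leq\beta$. So, by duality, it suffices to prove $\Box\Di x\leq x$.

Let $\A$ be the free algebra of $\K$ on the single generator $x$, so that $A^\circ=[\alpha,\gamma]$. All elements $\Box y$ and $\Di y$ with $y\in A^\circ$ are comparable with $\beta$. An induction on terms therefore shows that every $y\in A^\circ$ satisfies
\begin{equation}\label{E:shape}
(y\geq\beta\ \text{ or }\ y\leq x\lor\beta)\quad\text{and}\quad(y\leq\beta\ \text{ or }\ y\geq x\land\beta).
\end{equation}

By Lemma \ref{L:inverse}, the maps $\Di\colon[\alpha,\beta]\to[\beta,\gamma]$ and $\Box\colon[\beta,\gamma]\to[\alpha,\beta]$ are mutually inverse lattice isomorphisms. In particular, $\Box\Di$ preserves joins on $A^\circ$. Consider the lattice homomorphisms $\lambda,\mu\colon A^\circ\to[\alpha,\beta]$ given by
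\[
\lambda y=y\land\beta,\qquad\mu y=\Box(y\lor\beta).
\]
They satisfy $\lambda y=\Box\Di\lambda y\leq\Box\Di y$ and $\Box y\leq\mu y$. Put $d=\lambda x$ and $e=\mu x$. Define a lattice congruence on $[\alpha,\beta]$ by
\[
u\sim v\Longleftrightarrow(u\land e=v\land e\ \text{ and }\ u\lor d=v\lor d).
\]
Let $\theta$ be the lattice congruence of $\A$ that has $\{0\}$ and $\{1\}$ as blocks, and that relates $y,y'\in A^\circ$ when $\lambda y\sim\lambda y'$ and $\mu y\sim\mu y'$.

We claim that $\theta$ is a congruence of $\A$. Let $y,y'\in A^\circ$ be related by $\theta$. We have $\lambda\Di y=\beta$, $\mu\Di y=\Box\Di y$, $\lambda\Box y=\Box y$ and $\mu\Box y=\alpha$. By symmetry, it is therefore enough to show that $\Box\Di y\leq\Box\Di y'$ and $\Box y\leq\Box y'$ hold modulo $\sim$.

If $y\geq\beta$, then $\Box\Di y=\beta=\lambda y\sim\lambda y'\leq\Box\Di y'$. Otherwise $\mu y\leq e$ by (\ref{E:shape}), so $\mu y=\mu y'\land e\leq\mu y'$. This means that $y\leq y'\lor\beta$, and hence $y\leq y'\lor\lambda y$. Thus
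\[
\Box\Di y\leq\Box\Di y'\lor\lambda y\sim\Box\Di y'\lor\lambda y'=\Box\Di y' .
\]
If $y'\leq\beta$, then $\Box y\leq\mu y\sim\mu y'=\alpha=\Box y'$. Otherwise $d\leq\lambda y'$ by (\ref{E:shape}), so $\lambda y\leq\lambda y'\lor d=\lambda y'$. Hence $y\land(y'\lor\beta)\leq y'$, and
\[
\Box y=\Box y\land\mu y\sim\Box y\land\mu y'\leq\Box y' .
\]
This proves the claim.

Since $\langle d,d\land e\rangle\in\theta$, the element $x/\theta$ satisfies $x\land\beta(x)\leq\Box(x\lor\beta(x))$. This inequality fails at $b$ in $\E_5$. By Lemma \ref{L:rule3}, $\Box\Di x\leq x$ holds in $\A/\theta$. Applying $\lambda$ gives $\Box\Di x\sim\Box\Di x\land d$. Taking joins with $d$, we obtain $\Box\Di x\leq d\leq x$.
\end{proof}

\begin{Theorem}\label{T:two}
The non-trivial serial $2$-transitive SC varieties are $\VVV(\C_2)$, $\VVV(\D_4)$ and $\VVV(\E_5)$.
\end{Theorem}

\begin{proof}
These three varieties have the required properties. For the converse, we may assume that $\K$ falls under the third alternative of Lemma \ref{L:cases}. By Lemma \ref{L:adjoint}, $\Box x\leq y$ is equivalent to $x\leq\Di y$ in every member of $\K$. Hence $\Di$ preserves meets.

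Let $P$ be a root of an algebra $\A\in\K$ with $A^\circ\neq\emptyset$. It suffices to show that $\A\cong\E_5$. By Lemmas \ref{L:alphagamma} and \ref{L:middle} and duality, we may assume that $\beta(y)\notin P$ for all $y\in A^\circ$.

Define the \emph{type} of $y\in A^\circ$ to be the pair $\langle i,j\rangle\in\{0,1\}^2$ of truth values of $y\in P$ and $\Di y\in P$. The type is a lattice homomorphism on $A^\circ$. Suppose that $y$ has type $\langle i,j\rangle$. Since $\Box y\leq\beta(y)$ and $\Di\Box y=y\lor\beta(y)$, the type of $\Box y$ is $\langle0,i\rangle$. Since $\Di^2y=\gamma(y)\in P$, the type of $\Di y$ is $\langle j,1\rangle$. So equality of types, with $0$ and $1$ in blocks of their own, is a congruence compatible with $P$. As $P$ is a root, the elements of $A^\circ$ are determined by their types.

The elements $\alpha(y),\beta(y),\gamma(y)$ have types $\langle0,0\rangle,\langle0,1\rangle,\langle1,1\rangle$. If $y$ had type $\langle1,0\rangle$, then $\Di y=\beta(y)$, and (R2) would give $y=\alpha(y)$, which is absurd. Hence $\A\cong\E_5$.
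\end{proof}

\section{A simulation}

We now turn to $3$-transitive algebras. Fix $k\geq1$. Let $\mathsf{L}_k$ be the variety of bounded distributive lattices with unary operations $f_0,\dots,f_{k-1}$ that preserve $\lor$, $0$ and $1$. Put
\[
p=3k+1,\qquad q=4k+1,\qquad\ell=9k+2 .
\]

\begin{Definition}
For $\A\in\mathsf{L}_k$, let $L(\A)$ be the lattice obtained by stacking $\ell$ copies of $\A$ and gluing the top of each copy to the bottom of the next. Its elements are the pairs $\langle j,x\rangle$ with $0\leq j<\ell$ and $x\in A$. They are ordered lexicographically, and $\langle j,1\rangle$ is identified with $\langle j+1,0\rangle$. Write $e_j=\langle j,0\rangle$ for $j<\ell$, and $e_\ell=\langle\ell-1,1\rangle$.

The algebra $\A^\sigma$ is obtained from $L(\A)$ by adding a new bottom $0$ and a new top $1$, both fixed by $\Box$ and $\Di$, and setting
\begin{align*}
\Di\langle j,x\rangle&=\begin{cases}
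\langle j+p,f_{j-k}x\rangle&\text{if }k\leq j<2k,\\
\langle j+p,x\rangle&\text{if }j<k\text{ or }2k\leq j<\ell-p,\\
e_\ell&\text{if }j\geq\ell-p,
\end{cases}\\
\Box\langle j,x\rangle&=\begin{cases}
e_0&\text{if }j<k,\\
\langle j-k,x\rangle&\text{if }k\leq j<2k,\\
e_k&\text{if }2k\leq j<q+k,\\
\langle j-q,x\rangle&\text{if }j\geq q+k .
\end{cases}
\end{align*}
For a variety $\V\subseteq\mathsf{L}_k$, let $\V^\sigma$ be the variety generated by $\{\A^\sigma:\A\in\V\}$.
\end{Definition}

\begin{Lemma}\label{L:simPMA}
The algebra $\A^\sigma$ is a serial $3$-transitive positive modal algebra. For $y\in L(\A)$, we have $\Box^3y=e_0$ and $\Di^3y=e_\ell$.
\end{Lemma}

\begin{proof}
The clauses agree at the gluing points and define monotone maps. Incomparable elements lie in a common copy of $\A$, so $\Box$ preserves meets and $\Di$ preserves joins. Moreover,
\[
\Box\langle j,x\rangle\leq e_j\leq\langle j,x\rangle\leq e_{j+1}\leq\Di\langle j,x\rangle .
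\]
For comparable arguments, (\ref{E:Dunn}) follows from monotonicity and $\Box y\leq\Di y$. For arguments in a common copy, it follows from the display. Finally, $\Di^3e_0=e_\ell$ because $3p\geq\ell$, and $\Box$ maps $e_\ell\mapsto e_{q+k}\mapsto e_k\mapsto e_0$.
\end{proof}

The parameters were chosen so that one can travel between any two copies of $\A$ without applying the $f_i$.

\begin{Lemma}\label{L:transport}
For all $i,j<\ell$ there is a word $\tau_{ij}$ in $\Box$ and $\Di$ such that $\tau_{ij}\langle i,x\rangle=\langle j,x\rangle$ for all $\A\in\mathsf{L}_k$ and $x\in A$.
\end{Lemma}

\begin{proof}
We must show that the directed graph on the integers in $[0,\ell)$ with the following edges is strongly connected:
\begin{align*}
j&\to j+p&&\text{for }j\in[0,k)\cup[2k,6k+1),\\
j&\to j-k&&\text{for }j\in[k,2k),\\
j&\to j-q&&\text{for }j\in[5k+1,9k+2).
\end{align*}
From every $j\in[k,6k+1)$ there is a path to $j-k$. For $j\geq2k$, it is $j\to j+p\to j+p-q$. It follows that $[0,k)$ can be reached from every vertex. It also follows that from $j<k$ we can reach the residue of $j+p$ modulo $k$, which is that of $j+1$. So $[0,k)$ lies in a single strong component.

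From $[0,k)$ we reach $[3k+1,4k+1)$, and then all of $[0,4k+1)$ by descending in steps of $k$. From $[2k,4k+1)$ we reach $[5k+1,7k+2)$. The remaining vertices are reached along
\[
[5k+1,6k+1)\to[8k+2,9k+2)\to[4k+1,5k+1)\to[7k+2,8k+2).\qedhere
\]
\end{proof}

Define unary terms
\[
\varepsilon_j=\tau_{0j}\Box^3\ \ (j<\ell),\qquad\varepsilon_\ell=\Di^3,\qquad\varphi_i=\tau_{k+i+p,0}\,\Di\,\tau_{0,k+i}\ \ (i<k).
\]
They all fix $0$ and $1$. We have $\varepsilon_j(y)=e_j$ for $y\in L(\A)$, and $\varphi_i\langle0,x\rangle=\langle0,f_ix\rangle$. In particular, $\A$ can be recovered from $\A^\sigma$. A homomorphism $g\colon\A\to\B$ induces a homomorphism $g^\sigma\colon\A^\sigma\to\B^\sigma$ that sends $\langle j,x\rangle$ to $\langle j,gx\rangle$. The construction also commutes with ultraproducts.

\begin{Lemma}\label{L:simSI}
The subalgebras of $\A^\sigma$ are $\C_2$ and the algebras $\B^\sigma$ with $\B\leq\A$. Up to isomorphism, the SI members of $\V^\sigma$ are $\C_2$ and the algebras $\A^\sigma$ with $\A\in\V$ SI.
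\end{Lemma}

\begin{proof}
A subalgebra $\C$ that meets $L(\A)$ contains every $e_j$. Using the $\varphi_i$, we see that $B=\{x:\langle0,x\rangle\in C\}$ is a subuniverse of $\A$. Lemma \ref{L:transport} gives $\C=\B^\sigma$.

Let $\Theta$ be a congruence of $\A^\sigma$. Its restriction to the lowest copy of $\A$ is a congruence $\theta$ of $\A$. By Lemma \ref{L:transport}, it induces the same $\theta$ on every copy. By distributivity, $y,z\in L(\A)$ are congruent exactly when $(y\lor e_j)\land e_{j+1}$ and $(z\lor e_j)\land e_{j+1}$ are congruent for every $j$.

Hence, if $\{0\}$ and $\{1\}$ are blocks, then $\Theta$ is the kernel of $\A^\sigma\to(\A/\theta)^\sigma$. Otherwise, applying $\Di^3$ or $\Box^3$ shows that $\Theta$ collapses $L(\A)$, and then $\A^\sigma/\Theta\in\VVV(\C_2)$. It follows that, for non-trivial $\A$, the algebra $\A^\sigma$ is SI if and only if $\A$ is. For trivial $\A$ we have $\A^\sigma\in\VVV(\C_2)$. The description of the SI members of $\V^\sigma$ now follows from J\'onsson's lemma.
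\end{proof}

\begin{Theorem}\label{T:sim}
The map $\V\mapsto\V^\sigma$ is an isomorphism from the lattice of subvarieties of $\mathsf{L}_k$ onto the lattice of non-trivial subvarieties of $\mathsf{L}_k^\sigma$. Moreover, $\V$ is SC (respectively, HSC) if and only if $\V^\sigma$ is.
\end{Theorem}

\begin{proof}
By Lemma \ref{L:simSI}, the map is an order embedding. Let $\K$ be a non-trivial subvariety of $\mathsf{L}_k^\sigma$, and let $\V$ be generated by the algebras $\A$ with $\A^\sigma\in\K$. The class of these algebras is closed under ultraproducts, subalgebras and homomorphic images. So it contains every SI member of $\V$. Hence $\K$ and $\V^\sigma$ have the same SI members, and $\K=\V^\sigma$.

Now fix $\V$, and let $\G$ be its free algebra on a countably infinite set $X$. An equation that fails in $\A^\sigma$ fails in $\B^\sigma$ for some finitely generated $\B\leq\A$. Therefore $\V^\sigma=\VVV(\G^\sigma)$.

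Suppose that $\V^\sigma$ is SC. Its free algebras lie in $\ISP(\G^\sigma)$, so $\V^\sigma=\QQQ(\G^\sigma)$. If $\A\in\V$ is SI, then $\A^\sigma\in\ISPU(\G^\sigma)$ by Theorem \ref{T:general}. Lemma \ref{L:simSI} gives $\A\in\ISPU(\G)$. Thus $\V$ is SC.

Conversely, suppose that $\V$ is SC. Then every SI member of $\V^\sigma$ lies in $\ISPU(\G^\sigma)$. So it suffices to embed $\G^\sigma$ into a countably generated free algebra of $\V^\sigma$. Take a new variable $y$. For each assignment $v\colon X\cup\{y\}\to G^\sigma$, define an endomorphism $h_v$ of $\G^\sigma$ as follows.
\begin{itemize}
\item If $v(y)\in\{0,1\}$, then $h_v$ sends all of $L(\G)$ to $v(y)$.
\item Otherwise $h_v=g^\sigma$, where $g$ is the endomorphism of $\G$ determined by $\langle0,gx\rangle=(v(x)\lor e_0)\land e_1$ for $x\in X$.
\end{itemize}
In both cases, $h_v(e_0)$ and $h_v\langle0,x\rangle$ are the values under $v$ of the terms
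\[
\varepsilon_0(y)\quad\text{and}\quad(x\lor\varepsilon_0(y))\land\varepsilon_1(y).
\]
The elements $e_0$ and $\langle0,x\rangle$, for $x\in X$, generate $\G^\sigma$. So the product of the $h_v$ maps $\G^\sigma$ into the algebra of term functions of $\G^\sigma$ in the variables $X\cup\{y\}$, which is free in $\V^\sigma$. This map is injective, since $h_v$ is the identity when $v(y)=e_0$ and $v(x)=\langle0,x\rangle$.

The statement about HSC follows from the other two and Theorem \ref{T:general}.
\end{proof}

\section{Structural completeness}

It remains to supply the simulation with suitable varieties. We write $\two$ for the two-element member of $\mathsf{L}_k$, and $\Up(X)$ for the lattice of upsets of a poset $X$. Since $\two$ embeds into every non-trivial member of $\mathsf{L}_k$, the variety $\VVV(\two)$ is HSC.

\begin{Lemma}\label{L:continuum}
The variety $\mathsf{L}_4$ has $2^{\aleph_0}$ HSC subvarieties.
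\end{Lemma}

\begin{proof}
Let $r>0$ be irrational, and let $G=\mathbb{Z}+r\mathbb{Z}$, a dense subgroup of $\mathbb{R}$. Let $\G_r$ be the chain $G$ with new bounds added, where $f_0,f_1,f_2,f_3$ are the translations by $1,-1,r,-r$. Put $\V_r=\VVV(\G_r)$. For positive integers $m$ and $n$, the inequality $x\leq f_0^mf_3^nx$ holds in $\V_r$ exactly when $m\geq nr$. So the varieties $\V_r$ are pairwise distinct.

The equations of $\G_r$ ensure that $G$ acts on each member of $\V_r$ by term-definable automorphisms $x\mapsto g\cdot x$, and that $g\cdot x\leq h\cdot x$ for $g\leq h$. The map $g\mapsto g\cdot x$ embeds $\G_r$ into the one-generated free algebra.

Let $G$ act on the chain $\Up(G)$ by $h\cdot U=\{g:g+h\in U\}$. If $P$ is a root of $\A\in\V_r$, then
\[
x\longmapsto\{g\in G:g\cdot x\in P\}
\]
is a homomorphism $\A\to\Up(G)$. Its kernel is compatible with $P$, so it is an embedding.

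Every $U\in\Up(G)^\circ$ is either \emph{open}, of the form $\{g:g+\rho_U>0\}$ with $\rho_U\in\mathbb{R}$, or \emph{closed}, of the form $\{g:g+\rho_U\geq0\}$ with $\rho_U\in G$. The action of $h$ adds $h$ to $\rho_U$ and preserves these two classes, so the action is free. We have $U\subsetneq U'$ exactly when $\rho_U<\rho_{U'}$, or when $\rho_U=\rho_{U'}$ with $U$ open and $U'$ closed.

Choose a representative $U$ of each orbit, and a sequence $(g^U_n)$ in $G$. The sequence is constantly $\rho_U$ if $U$ is closed, and strictly increasing with limit $\rho_U$ if $U$ is open. Sending $h\cdot U$ to the class of $(h+g^U_n)$ defines a strictly increasing equivariant map into a non-principal ultrapower of $\G_r$. Thus $\Up(G)\in\ISPU(\G_r)$, and $\V_r$ is SC.

Finally, every subalgebra of $\Up(G)$ with more than two elements contains a copy of $\G_r$, given by an orbit together with the bounds. So the only non-trivial proper subvariety of $\V_r$ is $\VVV(\two)$. Hence $\V_r$ is HSC.
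\end{proof}

The next example exploits the fact that a monotone image of a finite lattice need not be a lattice. Its analogue among intermediate logics is Medvedev's logic, which is SC \cite{Pr76} but not HSC (see \cite{AC24}).

\begin{Lemma}\label{L:notHSC}
For some $k$, there is a finite $\A\in\mathsf{L}_k$ such that $\VVV(\A)$ is SC but not HSC, and every SI member of $\VVV(\A)$ embeds into $\A$.
\end{Lemma}

\begin{proof}
Let $Q$ be the six-element lattice with four pairwise incomparable elements $s_1,\dots,s_4$ between its bounds. Let $M$ be the monoid of monotone self-maps of $Q$, ordered pointwise, and put $k=|M|$. Let $\A$ be $\Up(M)$ with the operations
\[
f_m(U)=\{u\in M:u\circ m\in U\}\qquad(m\in M).
\]
In every member of $\V=\VVV(\A)$, the $f_m$ are bounded lattice endomorphisms. They satisfy $f_{\mathrm{id}}x=x$ and $f_mf_{m'}x=f_{m\circ m'}x$, and $f_mx\leq f_{m'}x$ for $m\leq m'$. If $P$ is a root of $\C\in\V$, then $x\mapsto\{m:f_mx\in P\}$ is therefore a homomorphism $\C\to\A$ whose kernel is compatible with $P$. Hence every SI member of $\V$ embeds into $\A$.

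To show that $\V$ is SC, we embed $\A$ into the free algebra $\F$ of $\V$ on generators $x_s$, for $s\in Q$. Write $\bar q$ for the constant map with value $q$. For a prime filter $R$ of $\F$, put
\[
T_R=\{\langle q,s\rangle:f_{\bar q}x_s\in R\},\qquad u_R(q)=\bigvee\{s:\langle q,s\rangle\in T_R\}.
\]
Then $u_R\in M$, and $T_R\subseteq T_{R'}$ implies $u_R\leq u_{R'}$. For $U\in\Up(M)$, consider the finite join
\[
t_U=\bigvee_{R\,:\,u_R\in U}\ \ \bigwedge_{\langle q,s\rangle\in T_R}f_{\bar q}x_s .
\]
For every $R$, we have $t_U\in R$ if and only if $u_R\in U$. Moreover, $u_{f_m^{-1}[R]}=u_R\circ m$. It follows that $U\mapsto t_U$ is a homomorphism $\A\to\F$.

To see that it is injective, let $g\colon\F\to\A$ send $x_s$ to $\{u:s\leq u(1)\}$. Then $g(f_{\bar q}x_s)=\{u:s\leq u(q)\}$. So every $u\in M$ equals $u_R$ for $R=\{t:u\in g(t)\}$, which gives injectivity.

Now let $\preceq$ be the order on $Q$ obtained by also placing $s_1$ and $s_2$ below $s_3$ and $s_4$. The poset $\langle Q,\preceq\rangle$ is not a lattice. Extend $\preceq$ pointwise to $M$. The $\preceq$-upsets of $M$ form a subalgebra $\B$ of $\A$. The prime filter $\{U\in B:\mathrm{id}\in U\}$ is a root, because $m\in U$ if and only if $\mathrm{id}\in f_m(U)$. Being finite, $\B$ is SI.

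Suppose that $\VVV(\B)$ is SC. Then $\B$ embeds into an ultrapower of $\F_{\VVV(\B)}(\omega)$. Since $\B$ is finite, it embeds into the $n$-generated free algebra $\F_n$ of $\VVV(\B)$ for some $n$. As $\F_n\in\ISP(\B)$ and $\B$ is SI, some homomorphism $\F_n\to\B$ is injective on $\B$. So $\B$ is a retract of $\F_n$.

It follows that the pointwise ordered set $\mathrm{Hom}(\B,\two)$ is a retract of $\mathrm{Hom}(\F_n,\two)\cong\{0,1\}^n$, and hence a lattice. However, homomorphisms $\B\to\two$ correspond to the $u\in M$ such that $u\circ m=u$ for all $m$. These are the constant maps. So $\mathrm{Hom}(\B,\two)\cong\langle Q,\preceq\rangle$, a contradiction.
\end{proof}

For undecidability we need two classical results. The first is Baker's theorem \cite{Ba77}: a finitely generated congruence distributive variety of finite type is finitely axiomatizable. The second is the Adian--Rabin theorem in the following form \cite[Section 3]{Mi92}: for some fixed $m$, no algorithm decides whether a finite presentation on $m$ generators defines the trivial group.

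\begin{Lemma}\label{L:undecidable}
From a finite presentation of a group $H$ on $m$ generators, one can compute a finite set of equations axiomatizing a serial $3$-transitive variety $\K$ of positive modal algebras with the following property. If $H$ is trivial, then $\K$ is HSC. Otherwise $\K$ is not SC.
\end{Lemma}

\begin{proof}
Let $k=2m$, and let $\mathsf{U}\subseteq\mathsf{L}_k$ be the variety in which $f_i$ and $f_{i+m}$ are mutually inverse for all $i<m$. In members of $\mathsf{U}$, the $f_i$ are lattice automorphisms. Define
\[
\pi_j(x)=\tau_{j0}\big((x\lor\varepsilon_j(x))\land\varepsilon_{j+1}(x)\big),\qquad\pi=\pi_0,\qquad g_i=\varphi_i\pi .
\]
Let $S(x)$ be the conjunction of the equations $g_i\pi_j(x)\eq\pi_j(x)$, for $i<k$ and $j<\ell$. For $\A\in\mathsf{U}$, the formula $S$ defines the subalgebra $\B^\sigma$ of $\A^\sigma$, where $B$ is the set of common fixed points of the $f_i$. Thus each such $\A^\sigma$ has the following properties.
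\begin{enumerate}[\normalfont (i)]
\item It is a serial $3$-transitive positive modal algebra.
\item $\pi\pi=\pi$, $\pi g_i=g_i\pi=g_i$ for $i<k$, and $g_ig_{i+m}=g_{i+m}g_i=\pi$ for $i<m$.
\item $S$ defines a subuniverse containing every $\varepsilon_0(x)$, and $\varepsilon_0(x)\leq x$.
\item $\varepsilon_1$ is a bounded lattice endomorphism, and $\varepsilon_1\Box=\varepsilon_1\Di=\varepsilon_1$.
\end{enumerate}
These properties amount to finitely many quasi-equations. By Lemma \ref{L:simSI}, they hold throughout $\mathsf{U}^\sigma$. By compactness, they follow from a finite set $\Sigma$ of equations valid in $\mathsf{U}^\sigma$.

By Lemma \ref{L:simSI} again, the equations $g_i(x)\eq\pi(x)$ axiomatize $\VVV(\two^\sigma)$ relative to $\mathsf{U}^\sigma$. By Baker's theorem and compactness, we may enlarge $\Sigma$ so that, together with these equations, it axiomatizes $\VVV(\two^\sigma)$. The set $\Sigma$ is now fixed, independently of the presentation.

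Write each relator $w$ of $H$ as a word in the $k$ generators and inverses, and let $g_w$ be the corresponding composite of the $g_i$. Let $\K$ be axiomatized by $\Sigma$ and the equations $g_w(x)\eq\pi(x)$.

By (ii), the terms $g_i$ generate, modulo $\K$, a group under composition with identity element $\pi$. This group is a quotient of $H$. So if $H$ is trivial, then $\K=\VVV(\two^\sigma)$. This variety is HSC by Theorem \ref{T:sim}.

Suppose that $H$ is non-trivial, say because its $i$-th generator is not the identity. Let $\A$ be the power set of $H$ with the left translations by the generators and their inverses. Then $\A^\sigma\in\K$. The quasi-equation
\[
x\eq\pi(x)\ \ \&\ \ x\lor g_i(x)\eq\varepsilon_1(x)\ \to\ x\eq\varepsilon_1(x)
\]
fails in $\A^\sigma$ at $\langle0,H\smallsetminus\{1\}\rangle$. We show that it is admissible in $\K$.

Let $t(x_1,\dots,x_n)$ unify its premises. Then so does $t'=t(\varepsilon_0x_1,\dots,\varepsilon_0x_n)$. By (iii), we have $t'\leq t$ and $S(t')$. Since $t'=\pi(t')$, this gives $g_i(t')=t'$, and hence $t'=\varepsilon_1(t')$. By (iv), $\varepsilon_1(t')=\varepsilon_1(t)$. Therefore
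\[
\varepsilon_1(t)=t'\leq t\leq t\lor g_i(t)=\varepsilon_1(t).
\]
So the quasi-equation is admissible, and $\K$ is not SC.
\end{proof}

We can now assemble the main result.

\begin{Theorem}\label{T:main}
Let $n\geq1$, and consider varieties of $n$-transitive positive modal algebras.
\begin{enumerate}[\normalfont 1.]
\item If $n=1$, a non-trivial variety is SC if and only if it is HSC, if and only if it is $\VVV(\B_2)$, $\VVV(\C_2)$ or $\VVV(\D_4)$.
\item If $n=2$, a non-trivial variety is SC if and only if it is HSC, if and only if it is $\VVV(\B_2)$, $\VVV(\C_2)$, $\VVV(\D_4)$ or $\VVV(\E_5)$.
\item If $n\geq3$, there are $2^{\aleph_0}$ HSC varieties, and there is a finitely generated variety that is SC but not HSC. For finitely axiomatized varieties, each of ASC, SC and HSC is undecidable.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{T:ASC}, every SC variety is either $\VVV(\B_2)$ or serial. So 1 and 2 follow from Theorem \ref{T:two} and Lemma \ref{L:E5}.

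For 3, apply Lemma \ref{L:simPMA} and Theorem \ref{T:sim} to the varieties of Lemmas \ref{L:continuum} and \ref{L:notHSC}. For the algebra $\A$ of Lemma \ref{L:notHSC}, Lemma \ref{L:simSI} shows that $\VVV(\A)^\sigma$ is generated by the finite algebra $\A^\sigma$. Undecidability follows from Lemma \ref{L:undecidable}, because ASC and SC coincide for serial varieties by Theorem \ref{T:ASC}.
\end{proof}

Combining this with Theorem \ref{T:ASC} solves \cite[Problem 1]{Mo19}.

\begin{Corollary}\label{C:ASC}
The $2$-transitive varieties that are ASC but not SC are exactly
\[
\VVV(\B_2,\C_2),\qquad\VVV(\B_2,\D_4),\qquad\VVV(\B_2,\E_5).
\]
The first two consist of positive K4-algebras, and the third is not $1$-transitive. Hence exactly five non-trivial varieties of positive K4-algebras are ASC, and exactly two of them are not SC.
\end{Corollary}

The continuum of varieties constructed above consists of varieties that are not locally finite. This leaves the following question.

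\begin{Problem}
Are there $2^{\aleph_0}$ locally finite SC varieties of positive modal algebras?
\end{Problem}

\end{document}
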